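\documentclass[10pt,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Bounds on All Branches of Quantum Capillary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary between a superfluid and a Mott insulator in a trap carries
infinitely many branches of quantum capillary waves. Within the Gaussian theory
of a flat interface, we prove that every branch, at every wave number, lies
above its hydrodynamic gravity wave frequency and exceeds it by less than the
free particle recoil frequency. Both bounds are sharp. They follow from an exact
identity for the group velocity and show that the hydrodynamic spectrum stays
accurate far outside the hydrodynamic regime. At normal incidence we solve the
connection problem exactly and prove that the reflection phase shift vanishes at
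all frequencies, which had been observed only numerically. The results apply
equally to the surface of a dilute condensate.
\end{abstract}
\maketitle

Hydrodynamics describes a quantum fluid on scales large compared with its healing
length. This condition fails at the edge of a trapped superfluid, where the order
parameter dies out over a length $\lambda_g$~\cite{dalf}. Rath, Spivak and
Zwerger~\cite{rath} showed that such a layer separates the superfluid (SF) and
Mott-insulating (MI) domains of lattice bosons, and that it supports surface
modes $\omega_n(k)$, $n=0,1,\dots$. In natural units these cross over from
gravity waves $\Omega_n(k)=\sqrt{2(2n+1)k}$ to free particles,
$\omega\simeq k^2+\text{const}$. They computed the crossover numerically for
$n=0,1$. The same equations govern the surface of a dilute condensate. There,
Al Khawaja, Pethick and Smith~\cite{alkh} found $\Omega_n$ and a $k^4\ln k$
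correction to $\omega_0^2$, and Anglin~\cite{angl} computed the full lowest
branch. Highly excited modes have been treated in the WKB
approximation~\cite{csor}. Building on Ref.~\cite{dial}, Henkel~\cite{henk}
recently found that waves at normal incidence are reflected with a phase shift
that vanishes within numerical accuracy. We know of no proof of this observation,
and of no error bound on the dispersion that covers all branches. Here we prove
that
\begin{equation}
\sqrt{2(2n+1)k}<\omega_n(k)<\sqrt{2(2n+1)k}+k^2
\label{main}
\end{equation}
for \emph{all} $n\geq0$ and \emph{all} $k>0$. For $k\ll1$, hydrodynamics applies
only to the branches $n\ll1/k$. Equation~\eqref{main} shows that its spectrum is
correct to a small fraction of the level spacing for all $n\ll1/k^3$, including
modes that travel deep into the insulator as free particles. We also prove that
the phase shift of Ref.~\cite{henk} is exactly zero.

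Our starting point is the effective action of the density driven SF-MI
transition~\cite{fish} in a linear potential~\cite{rath},
\begin{multline}
S=\int d^2x\,d\tilde\tau\,\big\{\xi_0^2|\nabla\Phi|^2+bx|\Phi|^2\\
+u|\Phi|^4+d\,\Phi^*\partial_{\tilde\tau}\Phi\big\},
\label{action}
\end{multline}
with $b,u,d>0$. We measure lengths in units of $\lambda_g=(\xi_0^2/b)^{1/3}$,
frequencies in units of $\omega_g=b\lambda_g/d$ and $|\Phi|^2$ in units of
$b\lambda_g/2u$. With $z=x/\lambda_g$, the real time equation of motion is
$i\partial_t\Phi=(-\nabla^2+z+|\Phi|^2)\Phi$.

The equilibrium profile obeys $\phi''=(z+\phi^2)\phi$ and is $\sqrt2$ times the
Hastings--McLeod solution of the second Painlev\'e equation. We write
\begin{equation}
\rho=\phi^2,\quad \sigma=-\rho',\quad
\eta=-\frac{\phi'}{\phi}=\frac{\sigma}{2\rho},\quad V=z+\rho ,
\end{equation}
so that $V=\eta^2-\eta'$ and $V'=1-\sigma$. We use the following known
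properties~\cite{hast,deif}. The profile is positive and $\phi'<0$, so
$\sigma,\eta>0$. For $z\to+\infty$, $\phi$ and $\phi'$ equal $\sqrt2\Ai$ and
$\sqrt2\Ai'$ up to relative errors $O(e^{-4z^{3/2}/3})$. For $z\to-\infty$,
\begin{equation}
\rho=|z|+O(z^{-2}),\qquad \sigma=1+O(|z|^{-3}).
\label{TF}
\end{equation}

Gaussian fluctuations have the form
$\Phi=\phi+f\cos(ky-\omega t)+ig\sin(ky-\omega t)$, where the real functions
$f(z)$ and $g(z)$ describe density and phase. They satisfy
\begin{equation}
Af=\omega g,\qquad Bg=\omega f,
\label{bdg}
\end{equation}
with $B=H+k^2$, $A=B+2\rho$ and $H=-\partial_z^2+V$. Below,
$\ip{f}{g}=\int fg\,dz$, integrals without limits cover the real line, and $C$
denotes a constant whose value may change. Since $\ip{h}{Hh}=\|h'+\eta h\|^2$, we
have $A\geq B\geq k^2$. The potential in $A$ is at least $|z|-C$, so $A^{-1}$ is
compact. For $k>0$ the spectrum $\omega_0\leq\omega_1\leq\dots$ is therefore
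discrete: the $\omega_n^{-2}$ are the eigenvalues of the compact positive operator
$B^{-1/2}A^{-1}B^{-1/2}$. This operator is analytic in $k$. Hence each
$\omega_n(k)$ is continuous and piecewise analytic, with analytic eigenfunctions
on each piece~\cite{kato}. The norm $N=\ip{f}{g}=\ip{g}{Bg}/\omega$ of a mode is
positive.

The modes decay exponentially, by Agmon's argument~\cite{agmo}. For
$W=\exp[k\min(|z|,R)/2]$,
\[
\ip{W^2g}{Bg}=\ip{Wg}{BWg}-\|W'g\|^2\geq\tfrac34\ip{Wg}{BWg},
\]
and the same holds for $f$ and $A$. In both cases the left side equals
$\omega\ip{Wf}{Wg}$. This gives first $\|Wg\|\leq C\|Wf\|$ and then
$\int|z|W^2f^2\leq C\|Wf\|^2$, with $C$ independent of $R$. Thus $\|Wf\|$ is
controlled by the contribution of a fixed interval and stays bounded as
$R\to\infty$. By Eq.~\eqref{bdg} the derivatives decay as well, so the following
integrations by parts leave no boundary terms.

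We now derive three identities that hold for every mode. The first expresses
force balance. Equation~\eqref{bdg} gives
$\ip{f'}{Af}+\ip{g'}{Bg}=\omega\int(fg)'=0$. The potentials in $A$ and $B$ have
derivatives $1-3\sigma$ and $1-\sigma$, so
\begin{equation}
\int(f^2+g^2)=\int\sigma\,(3f^2+g^2).
\label{id1}
\end{equation}

For the second, we introduce the normal current $j=\phi g'-\phi'g$, which obeys
$2\phi j=2\rho g'+\sigma g$. Differentiating $Bg=\omega f$ gives
$Ag'=\omega f'-g+2\phi j$. Since $\ip{Ag'}{f}=\omega\ip{g'}{g}=0$, it follows that
$N=2\int\phi jf$. The equation $Bg=\omega f$ can also be written as
$\omega\phi f=k^2\phi g-j'$. Inserting this and using $\int jj'=0$, we find
\begin{equation}
\omega N=k^2\int(2\rho gg'+\sigma g^2)=2k^2\int\sigma g^2 .
\label{id2}
\end{equation}

The third identity concerns the hole amplitude $w=g-f$. Subtracting the two
equations~\eqref{bdg} gives
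\begin{equation}
(H+k^2+\omega)w=2\rho f ,
\label{hole}
\end{equation}
so $w$ cannot vanish identically. From $V=\eta^2-\eta'$ and
$2\eta\eta'-\eta''=1-\sigma$ we obtain
\begin{align*}
\ip{2\eta w}{Hw}&=\int\big[2\eta w'^2+(2\eta V-\eta'')w^2\big]\\
&=\int\big[2\eta(w'+\eta w)^2+(1-\sigma)w^2\big].
\end{align*}
Define $Q=\int\eta\,[(w'+\eta w)^2+(k^2+\omega)w^2]>0$. Multiplying
Eq.~\eqref{hole} by $2\eta w$ and integrating then yields
$2Q=\int[\sigma(g^2-f^2)-(g-f)^2]$. We eliminate $\int\sigma g^2$ with
Eq.~\eqref{id1} and arrive at
\begin{equation}
N-2\int\sigma f^2=Q>0 .
\label{id3}
\end{equation}

Together, these identities constrain the group velocity. Differentiate the
equations~\eqref{bdg} with respect to $k$, project them on $f$ and $g$,
respectively, and add. The result is the Hellmann--Feynman formula
\begin{equation}
\frac{d\omega}{dk}=\frac kN\int(f^2+g^2).
\label{HF}
\end{equation}
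With $P=N^{-1}\int\sigma f^2$, Eqs.~\eqref{id1}, \eqref{id2} and \eqref{id3} turn
it into
\begin{equation}
\frac{d\omega}{dk}=\frac{\omega}{2k}+3kP,\qquad 0<P<\frac12 .
\label{group}
\end{equation}
The first term is the deep water rule that the group velocity is half the phase
velocity. Equation~\eqref{group} is equivalent to
$d(\omega/\sqrt k)/dk=3\sqrt k\,P$. On every branch, therefore,
$\omega_n/\sqrt k$ is strictly increasing and $(\omega_n-k^2)/\sqrt k$ is strictly
decreasing. Level crossings would not affect this conclusion, since
Eq.~\eqref{group} holds on each analytic piece.

To integrate Eq.~\eqref{group}, we need only the initial value at \emph{fixed}
$n$,
\begin{equation}
\lim_{k\to0}\frac{\omega_n^2}{2k}=2n+1 .
\label{limit}
\end{equation}
This is the hydrodynamic result of Refs.~\cite{alkh,rath}; a related limit in a
harmonic trap is treated in Ref.~\cite{gall}. We prove it here for the exact
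profile. For $g=\phi\theta$, let
\[
E=\ip{g}{Bg}=\int\rho\,(\theta'^2+k^2\theta^2),\qquad M=k\int\sigma\theta^2 .
\]
The $\omega_n^2$ are the min-max values of $E/\ip{g}{A^{-1}g}$. Differentiating
the profile equation gives $(H+2\rho)|\phi'|=\phi$. For $h=|\phi'|\vartheta$ this
implies
\[
\ip{h}{Ah}=\int\big[\phi'^2(\vartheta'^2+k^2\vartheta^2)
+\tfrac12\sigma\vartheta^2\big].
\]
We insert this in $\ip{g}{A^{-1}g}=\sup_h[2\ip{g}{h}-\ip{h}{Ah}]$. Dropping the
$\phi'^2$ term gives an upper bound and choosing $\vartheta=\theta$ gives a lower
bound, so that
\begin{equation}
0\leq M-2k\ip{g}{A^{-1}g}\leq2k\int\phi'^2(\theta'^2+k^2\theta^2).
\label{sandwich}
\end{equation}
Now set $\theta(z)=\Theta(s)$ with $s=-kz$. By Eq.~\eqref{TF}, the limiting forms
of $E$ and $M$ are
\[
E_0=\int_0^\infty s\,(\Theta'^2+\Theta^2)\,ds,\qquad
M_0=\int_0^\infty\Theta^2\,ds .
\]
With $s=r^2/2$ they describe the radial states of a two-dimensional oscillator.
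The eigenvalues are $2m+1$ and the eigenfunctions are $e^{-s}L_m(2s)$, where $L_m$
are the Laguerre polynomials. On the span of those with $m\leq n$, dominated
convergence gives $E\to E_0$ and $M\to M_0$, while the right side of
Eq.~\eqref{sandwich} is $O(k^2)$. Hence $\limsup\omega_n^2/2k\leq2n+1$.

For the converse, take a sequence $k\to0$ along which $\omega_n^2/2k$ tends to its
lower limit $\nu$. On the span of the first $n+1$ exact modes,
Eq.~\eqref{sandwich} gives $E\leq(\omega_n^2/2k)M$. The elements of an
$M$-orthonormal basis of this span thus have bounded $E$. Along a subsequence they
converge, uniformly and weakly in $H^1$, on compact subsets of $s>0$. We must show
that no weight is lost in the limit. The region $s>s_1$ contributes at most
$CE/s_1$ to $M$. The region $s<s_0$, or $z>z_0=-s_0/k$, contributes
\[
M_<=k\rho(z_0)\theta(z_0)^2+2k\int_{z_0}^\infty\rho\,\theta\theta'\,dz .
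\]
Let $k<s_0<1/2$. Since $\rho\leq C|z_0|\sigma$ for $z\geq z_0$, the last term is at
most $C(s_0M_<E)^{1/2}$. There is a point in $1\leq s\leq2$ where
$\Theta^2\leq CE$, and integrating $\Theta'$ from it gives
$\Theta(s_0)^2\leq CE\ln(1/s_0)$. Therefore $M_<\leq CEs_0\ln(1/s_0)$, which
vanishes with $s_0$. The $n+1$ limit functions are thus $M_0$-orthonormal, and
lower semicontinuity gives $E_0\leq\nu M_0$ on their span. They are admissible
oscillator states because a point has zero capacity in the plane. The min-max
principle gives $\nu\geq2n+1$, which proves Eq.~\eqref{limit}.

Integration of Eq.~\eqref{group} now yields
\begin{equation}
\omega_n(k)=\Omega_n(k)+3\sqrt k\int_0^k\sqrt q\,P_n(q)\,dq ,
\end{equation}
and $0<P_n<1/2$ proves Eq.~\eqref{main}. Neither end of the resulting range
$0<(\omega_n-\Omega_n)/k^2<1$ can be improved. The ratio tends to $1$ as
$k\to\infty$, because $\omega_n\geq k^2$. For $n=0$ it tends to $0$ as $k\to0$:
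the trial function $\theta=e^{kz}$ of Ref.~\cite{alkh} has $E=M$, so
Eq.~\eqref{sandwich} gives $\omega_0^2\leq2k[1+O(k^2)]$. Moreover,
$\Omega_{n+1}-\Omega_n\geq\sqrt{k/(n+1)}$. The error of the hydrodynamic formula,
in units of its level spacing, is therefore less than $\sqrt{(n+1)k^3}$. In
particular, all branches with $n+1\leq k^{-3}$ are nondegenerate. At small $k$
these extend to frequencies of about $2/k\gg1$.

At short wavelengths the lower bound can be strengthened. Equation~\eqref{HF} gives
$d\omega/dk>2k$, so $\omega_n-k^2$ increases with $k$. Applying Eq.~\eqref{main} at
$k_n=(2n+1)^{1/3}/2$, we get
\begin{equation}
\omega_n(k)>k^2+\tfrac34(2n+1)^{2/3}\quad\text{for }k\geq k_n .
\end{equation}
For example, at $k=0.89$ the bounds are $1.54<\omega_0<2.13$, and the numerical
value of Ref.~\cite{angl} is $1.78$. Monotonicity also implies that a fit to
$k^2+\text{const}$ at finite $k$ underestimates the limiting constant. This is
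consistent with the fitted value $0.97(2)$ of Ref.~\cite{rath} lying below the
asymptotic value $1.17$ of Ref.~\cite{angl}.

The accuracy of $\Omega_n$ at high frequency has an exact counterpart at normal
incidence, $k=0$, where the spectrum is continuous. We show that for every
$\omega>0$, Eq.~\eqref{bdg} has a solution with
\begin{align}
g\pm f&=\sqrt2\Ai(z\mp\omega)\,[1+o(1)], && z\to+\infty,\label{airy}\\
g/\phi&=J_0\big(\omega\sqrt{2|z|}\big)+O(|z|^{-1}), && z\to-\infty .\label{bessel}
\end{align}
The error in Eq.~\eqref{bessel} is small compared with the amplitude
$\sim|z|^{-1/4}$ of the Bessel function. The phase shift $\delta$ of
Ref.~\cite{henk} corresponds to the asymptotic form
$g/\phi\propto J_0\cos\delta-Y_0\sin\delta$, so Eq.~\eqref{bessel} states that
$\delta(\omega)\equiv0$.

The idea of the proof is to integrate in $\omega$ at fixed $z$. With $p=f'$,
Eq.~\eqref{bdg} at $k=0$ reads
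\begin{equation}
\begin{aligned}
f'&=p, & p'&=(V+2\rho)f-\omega g,\\
g'&=j/\phi-\eta g, & j'&=-\omega\phi f .
\end{aligned}
\label{zsys}
\end{equation}
Denoting $\partial_\omega$ by a dot, we supplement it with
\begin{equation}
\begin{aligned}
\dot f&=\eta g-j/\phi, & \dot p&=\omega f-Vg,\\
\dot g&=-p-2\phi j/\omega, & \dot{j}&=\phi\,(\omega g-Vf-\eta p).
\end{aligned}
\label{wsys}
\end{equation}
This system is suggested by the integrability of the nonlinear Schr\"odinger
equation in a linear potential~\cite{chen}. The method of squared
eigenfunctions~\cite{kaup}, applied to the Painlev\'e~II Lax pair~\cite{flas},
makes the spectral parameter conjugate to $\omega$. The proof needs only the
compatibility of the two systems, which can be checked directly from
$\phi''=V\phi$ and $V'=1-\sigma$. In either order of differentiation, the mixed
derivatives are
\begin{align*}
\dot f'&=\omega f-Vg,\\
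\dot p'&=\omega p-(1-\sigma)g-V(j/\phi-\eta g),\\
\dot g'&=\omega g-Vf-2\phi'j/\omega,\\
\dot{j}'&=\omega(j+\phi'g)-\phi f .
\end{align*}
The only finite singular point of Eq.~\eqref{wsys} is a simple pole at $\omega=0$
with nilpotent residue. Any initial value with $j=0$ therefore determines a unique
solution that is entire in $\omega$. We choose $(f,p,g,j)=(0,0,\phi,0)$ at
$\omega=0$, which gives a solution depending smoothly on $z$. By compatibility, the
difference between the two sides of Eq.~\eqref{zsys} is again an entire solution of
Eq.~\eqref{wsys}. It vanishes at $\omega=0$, and hence for all $\omega$. We have
thus constructed an exact mode at every frequency. Its series begins with
$g=\phi\,(1+\omega^2z/2+\dots)$, $f=-\omega\phi'+\dots$ and
$j=\omega^2\rho/2+\dots$.

To find its form in the superfluid, restrict $\omega$ to any bounded interval
$[0,\omega_*]$ and put $a=\sqrt{2\rho}$, $g=\phi\theta$, $j=\omega a\chi/2$.
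Equation~\eqref{wsys} becomes
\begin{equation}
\begin{gathered}
\dot\theta+a\chi=-p/\phi,\\
\dot\chi+\chi/\omega-a\theta=-\sqrt2\,(Vf+\eta p)/\omega,\\
\sqrt2\,\dot f=\sigma\theta/a-\omega\chi,\qquad \dot p=\omega f-V\phi\theta .
\end{gathered}
\end{equation}
Here $\eta=O(a^{-2})$, $V=O(a^{-4})$ and $\sigma=1+O(a^{-6})$ as $z\to-\infty$.
Without their right sides, the first two equations are solved by
$\theta=J_0(a\omega)$, $\chi=J_1(a\omega)$. Let $D(\omega)$ be the Euclidean
distance of $(\theta,\chi)$ from this pair, so that $D(0)=0$. The terms containing
$a$ generate a rotation and $\chi/\omega$ is a damping term. Hence
\begin{equation}
\dot D\leq|p|/\phi+\sqrt2\,|Vf+\eta p|/\omega .
\label{D}
\end{equation}
As long as $D\leq1$, the equations for $f$ and $p$ give $|f|+|p|\leq C\omega$, and
Eq.~\eqref{D} gives $D\leq C/a$. For large $a$ this bound extends by continuity to
all of $[0,\omega_*]$. It follows that
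$\sqrt2\,\dot f=\partial_\omega[\omega J_0(a\omega)]/a+O(1/a)$, so $f$ and $p$ are
in fact $O(1/a)$. Using Eq.~\eqref{D} once more, we obtain $D=O(a^{-2})$ and
$f=\omega J_0(a\omega)/2\phi+O(a^{-2})$. Since $a=\sqrt{2|z|}+O(|z|^{-5/2})$, this
proves Eq.~\eqref{bessel}.

In the insulator we use the variables $U=(f,p,g,g')$ with the norm
$|U|=|f|+|g|+(|p|+|g'|)/\sqrt z$. Their evolution is given by $\dot f=-g'$ and the
expressions for $\dot p$, $\dot g$ and $\dot g'$ above. If $V$ is replaced by $z$
and the terms containing $j/\omega$ are dropped, this system has growth rate at
most $C\sqrt z$ and is solved by $g\pm f=\sqrt2\Ai(z\mp\omega)$. Because
$|j|/\omega\leq\sup|\dot{j}|$, the omitted terms are bounded by
$Cz^2\rho\sup|U|$, with both suprema taken over $[0,\omega]$. The initial values
agree up to a relative error $O(e^{-4z^{3/2}/3})$. Gronwall's inequality therefore
bounds the total error by $\phi\exp(-4z^{3/2}/3+C\sqrt z)$. This is negligible
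compared with both $\Ai(z\pm\omega)$, which proves Eq.~\eqref{airy}.

No other standing wave that decays in the insulator can have a different phase.
For two solutions of Eq.~\eqref{zsys}, the Wronskian
$f_1p_2-p_1f_2+(g_1j_2-j_1g_2)/\phi$ is independent of $z$, and it vanishes if both
decay at $+\infty$. For standing waves its limit at $-\infty$ is a nonzero multiple
of $\sin(\delta_1-\delta_2)$. Thus $\delta=0$ modulo $\pi$.

Equation~\eqref{sandwich} also limits the width of the interface, for which
Ref.~\cite{rath} gave a lower bound from the lowest branch. Define the height as
$\int\zeta\,\delta\rho\,dz/\!\int\zeta\sigma\,dz$, where $\zeta(z)\geq0$ is a smooth
window of finite support. Up to a $k$-independent factor, its zero point variance
at wave number $k$ is $m_0$, where
$m_\alpha=\sum_n\omega_n^\alpha\ip{\phi\zeta}{f_n}^2/N_n$. Bessel's inequality in
the scalar products defined by $B$ and $A$ gives
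$m_1\leq\ip{\phi\zeta}{B\phi\zeta}$ and
$m_{-1}\leq\ip{\phi\zeta}{A^{-1}\phi\zeta}$. The standard sum rule estimate
$m_0^2\leq m_1m_{-1}$~\cite{pita} then yields
\begin{equation}
m_0^2\leq\frac12\int\sigma\zeta^2\int\rho\,(\zeta'^2+k^2\zeta^2).
\end{equation}
This stays bounded as $k\to0$. At any finite resolution, the interface thus remains
quantum smooth when all branches are included.

For comparison with experiment we restore units. With
$g_{\rm eff}=2\omega_g^2\lambda_g$ and an effective mass defined by
$\hbar/2m^*=\omega_g\lambda_g^2$, Eq.~\eqref{main} becomes
\begin{equation}
0<\omega_n(k)-\sqrt{(2n+1)g_{\rm eff}k}<\frac{\hbar k^2}{2m^*} .
\end{equation}
At a wavelength of $4\pi\lambda_g$, about thirteen lattice sites for the parameters
of Ref.~\cite{rath}, the $n$th resonance lies less than $\omega_g/4$ above
$\sqrt{2n+1}\,\omega_g$. This mode reaches a depth of about $(2n+1)/k$, so a test
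requires the potential to be linear, and the action~\eqref{action} to be valid, over
that distance. Curvature of the interface and interactions between the modes lie
outside the Gaussian theory treated here.

To conclude, an exact relation between group and phase velocity confines every
branch of quantum capillary waves to within one recoil frequency of its gravity wave
value. At normal incidence, the free particle and hydrodynamic solutions are
connected without any phase shift. We have not found a closed form for
$\omega_n(k)$ inside the window~\eqref{main}. Both results rely on the linear
potential and the quartic interaction, so measured violations would probe
corrections to this description of the interface.

\end{document}
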